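\documentclass[a4paper, 10pt, oneside, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}
\hypersetup{colorlinks = true, linkcolor = {blue}, citecolor = {blue}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Frob}{\mathrm{F}}
\newcommand{\RGamma}{\mathrm{R}\Gamma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cXb}{\overline{\mathcal{X}}}
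\newcommand{\Xb}{\overline{X}}

\title[Kazhdan-Laumon and Deligne-Lusztig]{A short comparison of Kazhdan-Laumon sheaves with Deligne-Lusztig cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.} By a theorem of Eteve, the restriction of a Kazhdan-Laumon sheaf to the graph of Frobenius computes the cohomology of a Deligne-Lusztig variety. We give a short proof, for all reductive groups at once and with integral coefficients. The isomorphism is obtained by adjunction from a single linear form, and the Fourier transform is not used.

\bigskip

\tableofcontents

\section{Introduction}

Fix a connected reductive group $G$ over an algebraic closure of $\F_q$, the Frobenius endomorphism $\Frob$ of an $\F_q$-structure on $G$, and $\Frob$-stable subgroups $T \subset B = TU$, a maximal torus and a Borel subgroup. An element $w$ of the Weyl group, with a lift $\dot{w}$, determines two objects. The first is the variety
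\begin{equation*}
Y(w) = \{ gU \in G/U \mid g^{-1}\Frob(g) \in U\dot{w}U \}
\end{equation*}
of Deligne and Lusztig \cite{DL}, on which $G^{\Frob} \times T^{w\Frob}$ acts. The second is the sheaf $K_w^{\circ}$ on $U \backslash G/U$ which Kazhdan and Laumon \cite{KL} introduced in order to construct the discrete series of $G^{\Frob}$ in another way.

Braverman and Polishchuk \cite{BP} compared the two constructions at the level of characters, for generic characters of the torus. Later, guided by categorical traces, Eteve \cite{Eteve} found a comparison at the level of complexes, and deduced from it a theorem of Dudas \cite{Dudas} on Gelfand-Graev representations. Write $a : G/U \times G/U \rightarrow U \backslash G/U$ for the map $(g,g') \mapsto g^{-1}g'$. The comparison holds for each coefficient ring $\Lambda$ listed in the conventions below, and reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{Eteve}}]\label{thmMain}
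In the derived category of $\Lambda[G^{\Frob} \times T^{w\Frob}]$-modules,
\begin{equation*}
\RGamma_c(G/U, (\id \times \Frob)^*a^*K_w^{\circ}) \simeq \RGamma(Y(w), \Lambda)[\ell(w)].
\end{equation*}
\end{thm}

Our purpose is to give a simpler proof. Put $r = \ell(w)$. The left hand side is the cohomology of an Artin-Schreier sheaf on a variety $Z$. This variety is a torsor over the usual compactification of $Y(w)/T^{w\Frob}$, under a finite covering $S$ of $\Gm^r$, and it contains $Y(w)$. A linear form on the Artin-Schreier cohomology of $S$ then gives, by adjunction, a map between the two sides, and this map is equivariant by construction. It is an isomorphism in the interior because Gauss sums have rank one, and along the boundary because a nontrivial Artin-Schreier sheaf on $\A^1$ has no cohomology.

We keep the framework of \cite{Eteve}, which builds on Bonnaf\'e and Rouquier \cite{BR}: the torsor $Z$, the separation of interior and boundary, and the passage from the boundary to $\A^r$ all come from there. The proof in \cite{Eteve}, which is the only one we know of, then has four long steps. We replace each of them.
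\begin{enumerate}
\item The boundary was treated by filtering by Kummer sheaves and computing their Fourier transforms. Here it is one application of the contraction lemma of Verdier \cite{Verdier} and Springer \cite{Springer}, whose short proof we include.
\item The interior was treated by Abhyankar's lemma, a d\'evissage to coverings of prime degree, and a distinction of cases according to $\ell$. Here it is one Euler characteristic over the residue fields of $\Lambda[T^{w\Frob}]$.
\item The smoothness of $Z \rightarrow \A^r$ was obtained from an auxiliary covering and a computation of tangent spaces. Here it is read off from the Lang map of $G$.
\item General groups were reached by descent from a central extension. Here $Z$ is defined for every $G$, and no reduction is needed.
\end{enumerate}
The arguments in (1) and (2) occur in one variable in Wang's study of the Fourier transform of monodromic sheaves \cite[\S\S 3--4]{Wang}. Lemmas \ref{lemGauss} and \ref{lemBoundary} are versions of them for the group $S$.

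\subsection*{Organization.}

Section \ref{secKL} contains the definition of $K_w^{\circ}$ and of a torus action on the variety which produces it. In Section \ref{secComp} we restrict to the graph of Frobenius, construct the comparison map and prove Theorem \ref{thmMain}.

\subsection*{Conventions.}

Let $p$ be the characteristic of $\F_q$ and $\ell \neq p$ a prime. The ring $\Lambda$ is a finite extension of $\F_{\ell}$, $\Z_{\ell}$ or $\Q_{\ell}$, or one of $\overline{\F}_{\ell}, \overline{\Z}_{\ell}, \overline{\Q}_{\ell}$. It is equipped with a nontrivial character $\psi : \F_q \rightarrow \Lambda^{\times}$, with Artin-Schreier sheaf $\cL_{\psi}$ on $\A^1$. Both sides of Theorem \ref{thmMain} commute with extension of scalars, so we may and do take for $\Lambda$ the ring of integers of $\Q_{\ell}(\mu_p)$.

Sheaves are bounded constructible complexes, functors are derived, and Tate twists are omitted. We use freely the six operations, the K\"unneth formula, homotopy invariance, and the vanishing of $\RGamma_c(\A^1, \cL_{\psi})$. We also use the Grothendieck-Ogg-Shafarevich formula \cite[Expos\'e X]{SGA5} in the following form: a local system on $\Gm$ over a finite field of characteristic $\ell$ has Euler characteristic $-\mathrm{Swan}_0 - \mathrm{Swan}_{\infty}$.

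\section{Kazhdan-Laumon sheaves}\label{secKL}

\subsection*{Rank one subgroups.}

Let $h : G^{sc} \rightarrow G$ be the simply connected cover of the derived subgroup. Through $h$ we regard $U$ as a subgroup of $G^{sc}$, and $T$ acts on $G^{sc}$ by conjugation. We use the same notation for the coroots of $G^{sc}$ and of $G$.

Let $s$ be a simple reflection, with simple root $\alpha$ and minimal parabolic subgroup $P_s \supset B$. Fix a root embedding $\SL_2 \subset G^{sc}$ which sends the upper unipotent matrices into $U$ and $\mathrm{diag}(z,z^{-1})$ to $\alpha^{\vee}(z)$. Let $\dot{s}$ be the image of $\left(\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\right)$. The subgroup $H_s = \SL_2 \cdot U$ of $G^{sc}$ is the semidirect product of $\SL_2$ and the unipotent radical of $P_s$. We let $\phi_s : H_s \rightarrow \A^1$ be the lower left entry of the $\SL_2$-component.

The torus $T \times \Gm$ acts on $H_s$ by
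\begin{equation*}
x \cdot (t,z) = (t^{-1}xt)\,\alpha^{\vee}(z/\alpha(t)).
\end{equation*}
Put $t' = s(t)\alpha^{\vee}(z) = t\,\alpha^{\vee}(z/\alpha(t)) \in T$. Then, for $u,u' \in U$,
\begin{equation}\label{eqAction}
h(x \cdot (t,z)) = t^{-1}h(x)t', \qquad (uxu') \cdot (t,z) = (t^{-1}ut)\,(x \cdot (t,z))\,(t'^{-1}u't').
\end{equation}

\begin{lem}[compare \cite{BR}]\label{lemRankOne}
\leavevmode
\begin{enumerate}
\item The map $\phi_s$ is smooth and $U$-biinvariant, and $\phi_s^{-1}(1) = U\dot{s}U$.
\item We have $\phi_s(x \cdot (t,z)) = z\phi_s(x)$.
\item The map $H_s/U \rightarrow P_s/B$ is a torsor under $\{1\} \times \Gm$.
\end{enumerate}
\end{lem}

\begin{proof}
The first column $(b,c)$ of the $\SL_2$-component identifies $H_s/U$ with $\A^2 - \{0\}$, and the map to $P_s/B$ with the projection to $\mathbb{P}^1$. In these coordinates $\phi_s = c$ and $\dot{s} = (0,1)$. The group $U$ acts on the left through the maps $(b,c) \mapsto (b + uc, c)$, and $(t,z)$ acts by $(b,c) \mapsto (zb/\alpha(t), zc)$. All three assertions follow.
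\end{proof}

\subsection*{The sheaves $K_w^{\circ}$.}

From now on we fix a reduced expression $w = s_1 \dots s_r$, with simple roots $\alpha_1, \dots, \alpha_r$, and we take $\dot{w} = h(\dot{s}_1 \dots \dot{s}_r)$.

\begin{defi}[\cite{KL}, \cite{Eteve}]
Let $K_s^{\circ}$ be the sheaf $(-\phi_s)^*\cL_{\psi}[2]$, extended by zero to $U \backslash G^{sc}/U$. We set $K_w^{\circ} = h_!(K_{s_1}^{\circ} * \dots * K_{s_r}^{\circ})$, where $*$ is convolution over $U$ with compact supports.
\end{defi}

To unfold this definition, consider the variety
\begin{equation*}
\cZ = G \times^U H_{s_1} \times^U \dots \times^U H_{s_r}/U.
\end{equation*}
A point $[g,x_1,\dots,x_r]$ of $\cZ$ determines the cosets $g_iU$ for $0 \leq i \leq r$, where $g_i = g\,h(x_1 \dots x_i)$. We have two maps
\begin{equation*}
e = (g_0U, g_rU) : \cZ \rightarrow G/U \times G/U, \qquad \phi = (\phi_{s_i}(x_i))_i : \cZ \rightarrow \A^r.
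\end{equation*}
Let $\cL$ be the sheaf $\cL_{\psi}(-v_1 - \dots - v_r)$ on $\A^r$. The map $e$ is the pullback along $a$ of the multiplication map $U \backslash H_{s_1} \times^U \dots \times^U H_{s_r}/U \rightarrow U \backslash G/U$. Hence, by proper base change,
\begin{equation}\label{eqKernel}
a^*K_w^{\circ} = e_!\phi^*\cL[2r].
\end{equation}

\subsection*{The torus action.}

For $(t,z) \in T \times \Gm^r$ put $t_0 = t$ and $t_i = s_i(t_{i-1})\alpha_i^{\vee}(z_i)$. By \eqref{eqAction}, the formula
\begin{equation*}
[g,x_1,\dots,x_r] \cdot (t,z) = [gt,\ x_1 \cdot (t_0,z_1), \dots,\ x_r \cdot (t_{r-1},z_r)]
\end{equation*}
defines an action of $T \times \Gm^r$ on $\cZ$, which commutes with $G$ and sends $g_iU$ to $g_it_iU$. By Lemma \ref{lemRankOne}(2), it multiplies $\phi$ by $z$ coordinatewise.

In particular $G \times T$ preserves $\phi$, so the sheaf \eqref{eqKernel} is $G \times T$-equivariant, with $t \in T$ acting on $G/U \times G/U$ by $(t,w^{-1}(t))$. The subgroup $G^{\Frob} \times T^{w\Frob}$ preserves the graph of $\Frob$, and this gives the action on the left hand side of Theorem \ref{thmMain}.

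Let $\cXb \subset (G/B)^{r+1}$ be the projective variety of chains $(g_0B, \dots, g_rB)$ with $g_{i-1}^{-1}g_i \in P_{s_i}$.

\begin{lem}\label{lemTorsor}
The map $\cZ \rightarrow \cXb$ is a torsor under $T \times \Gm^r$.
\end{lem}

\begin{proof}
For $r = 0$ it is the map $G/U \rightarrow G/B$. Adding a letter $s$ replaces $\cZ$ and $\cXb$ by bundles over them with fibers $H_s/U$ and $P_s/B$. We conclude by induction, using Lemma \ref{lemRankOne}(3).
\end{proof}

\section{Comparison with Deligne-Lusztig cohomology}\label{secComp}

Throughout this section $A = T^{w\Frob}$ and $Y = Y(w)$.

\subsection*{Restriction to the graph of Frobenius.}

We introduce
\begin{enumerate}
\item the closed subscheme $Z \subset \cZ$ defined by $g_rU = \Frob(g_0)U$,
\item the closed subscheme $\Xb \subset \cXb$ defined by $g_rB = \Frob(g_0)B$, and the projection $\pi : Z \rightarrow \Xb$,
\item the subgroup $S \subset T \times \Gm^r$ defined by $t_r = \Frob(t)$, and the projection $\kappa : S \rightarrow \Gm^r$.
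\end{enumerate}
From now on $\phi$ denotes the restriction of $\phi$ to $Z$. By \eqref{eqKernel} and proper base change,
\begin{equation}\label{eqLHS}
\RGamma_c(G/U, (\id \times \Frob)^*a^*K_w^{\circ}) = \RGamma_c(Z, \phi^*\cL)[2r].
\end{equation}

\begin{lem}\label{lemGeometry}
\leavevmode
\begin{enumerate}
\item The homomorphism $\kappa$ is finite, \'etale and surjective, with kernel $A$.
\item The map $\pi$ is an $S$-torsor, and $\phi(y\sigma) = \kappa(\sigma)\phi(y)$ for $y \in Z$ and $\sigma \in S$.
\item The map $\phi : Z \rightarrow \A^r$ is smooth.
\item The fiber $\phi^{-1}(1,\dots,1)$ is $G^{\Frob} \times A$-equivariantly isomorphic to $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $S$ is the kernel of the homomorphism $\rho(t,z) = t_r^{-1}\Frob(t)$. Now $\rho(t,1) = w^{-1}(t^{-1} \cdot w\Frob(t))$ is, up to the automorphism $w^{-1}$, the Lang isogeny of $(T,w\Frob)$. So $\kappa$ is a pullback of this isogeny, and $\rho$ is smooth and surjective.

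(2) On the inverse image of $\Xb$ in $\cZ$, the equation $\Frob(g_0)U = g_r\lambda U$ defines a map $\lambda$ to $T$, and $Z = \lambda^{-1}(1)$. Acting by $(t,z)$ multiplies $\lambda$ by $\rho(t,z)$. Hence $Z$ is a reduction to $\ker \rho$ of the torsor of Lemma \ref{lemTorsor}. The formula for $\phi$ already holds on $\cZ$.

(3) The inverse image of $Z$ in $G \times \prod_i H_{s_i}$ is a $U^{r+1}$-torsor over $Z$. It is isomorphic to
\begin{equation*}
\Big\{ (g,x,u) \in G \times \prod\nolimits_i H_{s_i} \times U \ \Big|\ g^{-1}\Frob(g) = h(x_1 \dots x_r)u \Big\}.
\end{equation*}
The projection of this scheme to $\prod_i H_{s_i} \times U$ is a pullback of the Lang map of $G$, hence is \'etale. As each $\phi_{s_i}$ is smooth, so is $\phi$.

(4) The fiber is defined by the conditions $x_i \in U\dot{s}_iU$. Since the word is reduced, multiplication followed by $h$ is an isomorphism from $U\dot{s}_1U \times^U \dots \times^U U\dot{s}_rU$ onto $U\dot{w}U$. So $[g,x_1,\dots,x_r] \mapsto gU$ is the required isomorphism.
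\end{proof}

We regard $Y$ as a subvariety of $Z$, and write $f : Y \rightarrow \Xb$ for the restriction of $\pi$. Let $X \subset \Xb$ be the open subset such that $\pi^{-1}(X) = \phi^{-1}(\Gm^r)$, and let $\iota : D \rightarrow \Xb$ be its complement. By (1) and (2), $f$ makes $Y$ an $A$-torsor over $X$.

\subsection*{The comparison map.}

Let $m : \A^r \times S \rightarrow \A^r$ be the action $m(v,\sigma) = \kappa(\sigma)v$, and let $\pr_1$ denote first projections. We set
\begin{equation*}
\cP = \pi_!\phi^*\cL, \qquad N = \pr_{1,!}m^*\cL, \qquad C = \RGamma_c(S, \kappa^*\cL).
\end{equation*}
Thus $\cP$ is a sheaf on $\Xb$, $N$ is a sheaf on $\A^r$, and $C$ is the stalk of $N$ at $(1,\dots,1)$. By Lemma \ref{lemGeometry}(2), both squares in the diagram
\[\begin{tikzcd}
Z \arrow[d, "\pi"'] & Z \times S \arrow[l, "\mathrm{act}"'] \arrow[r, "\phi \times \id"] \arrow[d, "\pr_1"] & \A^r \times S \arrow[d, "\pr_1"] \\
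\Xb & Z \arrow[l, "\pi"'] \arrow[r, "\phi"] & \A^r
\end{tikzcd}\]
are Cartesian, and $\phi \circ \mathrm{act} = m \circ (\phi \times \id)$. Proper base change gives
\begin{equation}\label{eqBC}
\pi^*\cP = \phi^*N, \qquad \text{and in particular} \qquad f^*\cP = C_Y,
\end{equation}
where $C_Y$ is the constant complex on $Y$ with value $C$.

Since $S$ is commutative and commutes with $G^{\Frob}$, the whole diagram is $G^{\Frob} \times A$-equivariant, the group acting on $Z \times S$ through the first factor and trivially on the right hand column. So \eqref{eqBC} holds in the equivariant derived category, with the trivial action on $N$ and $C$.

The complex $C$ carries another action of $A$, by translation on $S$. We will prove the next two lemmas below.

\begin{lem}\label{lemGauss}
For the action by translation, $C \simeq \Lambda[A][-r]$.
\end{lem}

\begin{lem}\label{lemBoundary}
We have $\iota^!\cP = 0$.
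\end{lem}

Choose an isomorphism as in Lemma \ref{lemGauss}, and let $\gamma : C \rightarrow \Lambda[-r]$ be the $\Lambda$-linear form giving the coefficient of $1 \in A$. We obtain a $G^{\Frob} \times A$-equivariant map
\begin{equation*}
c : \cP \longrightarrow f_*f^*\cP = f_*C_Y \xrightarrow{\ \gamma\ } f_*\Lambda[-r].
\end{equation*}

\begin{prop}\label{propMain}
The map $c$ is an isomorphism.
\end{prop}

\begin{proof}
Let $x \in X$ and choose $y \in Y$ above it, so that $f^{-1}(x) = yA$. For $\zeta \in A$, the identifications $\cP_x = C$ given by $y$ and by $y\zeta$ differ by the translation by $\zeta$. The stalk of $c$ at $x$ is therefore the map which sends an element of $\Lambda[A]$ to the family of all its coefficients, and this map is bijective.

So the cone of $c$ is supported on $D$. It is killed by $\iota^!$, by Lemma \ref{lemBoundary} and because $f$ takes values in $X$. Hence it is zero.
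\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Since $\Xb$ is projective, Proposition \ref{propMain} gives equivariant isomorphisms
\begin{equation*}
\RGamma_c(Z,\phi^*\cL) = \RGamma(\Xb,\cP) \simeq \RGamma(\Xb, f_*\Lambda)[-r] = \RGamma(Y,\Lambda)[-r].
\end{equation*}
Shift by $2r$ and apply \eqref{eqLHS}.
\end{proof}

\subsection*{Proof of Lemma \ref{lemGauss}}

The ring $R = \Lambda[A]$ is a finite product of complete Noetherian local rings. The sheaf $\mathcal{E} = \kappa_*\Lambda$ is locally free of rank one over $R$, and $C = \RGamma_c(\Gm^r, \mathcal{E} \otimes_{\Lambda} \cL)$. Let $k$ be the residue field of $R$ at a maximal ideal. By the projection formula,
\begin{equation*}
C \otimes_R k = \RGamma_c(\Gm^r, (\mathcal{E} \otimes_R k) \otimes_{\Lambda} \cL).
\end{equation*}
As $\kappa$ is a homomorphism, the rank one local system $\mathcal{E} \otimes_R k$ is multiplicative. It is thus the external product of its restrictions $\mathcal{K}_1, \dots, \mathcal{K}_r$ to the factors $\Gm$. These are tame, because $A \subset T$ has order prime to $p$.

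Each $\mathcal{K}_i \otimes \cL_{\psi}^{-1}$ has rank one, is tame at $0$, and has Swan conductor $1$ at $\infty$. So its $H^0_c$ and $H^2_c$ vanish, and its $H^1_c$ is a line by the Grothendieck-Ogg-Shafarevich formula. The K\"unneth formula now gives $C \otimes_R k \simeq k[-r]$. Hence, over each local factor of $R$, the minimal free resolution of $C$ has a single term, of rank one and in degree $r$. \qed

\subsection*{Proof of Lemma \ref{lemBoundary}}

We start with the contraction lemma, see \cite[Lemme 6.1]{Verdier} and \cite{Springer}.

\begin{lem}\label{lemContraction}
Let $V$ be a variety, $\tau : \A^1 \times V \rightarrow V$ the projection and $i$ its zero section. Let $n \geq 1$ and define $b, \pr : \A^1 \times \A^1 \times V \rightarrow \A^1 \times V$ by $b(t,x,v) = (t^nx,v)$ and $\pr(t,x,v) = (x,v)$. If $M$ is a sheaf on $\A^1 \times V$ such that $b^*M \simeq \pr^*M$ over $\{t \neq 0\}$, then $i^!M \simeq \tau_!M$.
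\end{lem}

\begin{proof}
Over $\{t \neq 0\}$ both $b$ and $\pr$ are smooth of relative dimension one, so the hypothesis is preserved by Verdier duality. It therefore suffices to show that $\tau_*M \rightarrow i^*M$ is an isomorphism. This means that $\tau_*M' = 0$, where $M'$ is the extension by zero of $M|_{\{x \neq 0\}}$.

The sheaf $b^*M'$ vanishes on $\{t = 0\}$ and is isomorphic to $\pr^*M'$ elsewhere. So $\pr_*b^*M'$ is the fiber of the map $\pr_*\pr^*M' \rightarrow M'$ of restriction to $t = 0$, and it vanishes by homotopy invariance. Since $\tau \circ b = \tau \circ \pr$, we get $\tau_*b_*b^*M' = 0$. Finally $b$ has the section $t = 1$, so $M'$ is a direct summand of $b_*b^*M'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemBoundary}]
The maps $\pi$ and $\phi$ are smooth, so $\pi^*$ and $\phi^*$ commute with $!$-restriction. Moreover $\pi$ is surjective, and $\pi^{-1}(D)$ is the inverse image under $\phi$ of the union of the coordinate hyperplanes. By \eqref{eqBC}, it is enough to prove that $i_j^!N = 0$ for the inclusion $i_j$ of each hyperplane $\{v_j = 0\}$.

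Translation on $S$ makes $N$ equivariant for the action $m$. Since $\kappa$ induces an isogeny from the torus $S^{\circ}$ onto $\Gm^r$, some cocharacter of $S$ acts on $v_j$ with weight $n \geq 1$ and fixes the other coordinates. Lemma \ref{lemContraction} thus gives $i_j^!N \simeq \tau_!N$, where $\tau : \A^r \rightarrow \A^{r-1}$ forgets $v_j$.

Now $\tau_!N$ is the $!$-pushforward of $m^*\cL$ along
\begin{equation*}
\A^r \times S \xrightarrow{\ \tau \times \id\ } \A^{r-1} \times S \longrightarrow \A^{r-1}.
\end{equation*}
On each fiber $\A^1$ of the first map, $m^*\cL$ is isomorphic to $\cL_{\psi}(-\kappa(\sigma)_j\, v_j)$ with $\kappa(\sigma)_j \neq 0$. This sheaf has no cohomology with compact supports, so $\tau_!N = 0$.
\end{proof}

\begin{rque}
That the word $s_1 \dots s_r$ is reduced was used only in Lemma \ref{lemGeometry}(4). The proof therefore applies to an arbitrary word, with $\ell(w)$ replaced by $r$ and $Y(w)$ by the fiber $\phi^{-1}(1,\dots,1)$. This fiber is the variety of chains $(g_0U,\dots,g_rU)$ with $g_{i-1}^{-1}g_i \in Uh(\dot{s}_i)U$ and $g_rU = \Frob(g_0)U$.
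\end{rque}

\begin{thebibliography}{SGA5}

\bibitem[BP98]{BP}
A.~Braverman and A.~Polishchuk.
\newblock Kazhdan-Laumon representations of finite Chevalley groups, character sheaves and some generalization of the Lefschetz-Verdier trace formula.
\newblock arXiv:math/9810006, 1998.

\bibitem[BR09]{BR}
C.~Bonnaf\'e and R.~Rouquier.
\newblock Compactification des vari\'et\'es de Deligne-Lusztig.
\newblock {\em Ann. Inst. Fourier}, 59(2):621--640, 2009.

\bibitem[DL76]{DL}
P.~Deligne and G.~Lusztig.
\newblock Representations of reductive groups over finite fields.
\newblock {\em Ann. of Math.}, 103(1):103--161, 1976.

\bibitem[Dud09]{Dudas}
O.~Dudas.
\newblock Deligne-Lusztig restriction of a Gelfand-Graev module.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 42(4):653--674, 2009.

\bibitem[Ete22]{Eteve}
A.~Eteve.
\newblock Kazhdan-Laumon sheaves and Deligne-Lusztig representations.
\newblock arXiv:2211.15167, 2022.

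\bibitem[KL88]{KL}
D.~Kazhdan and G.~Laumon.
\newblock Gluing of perverse sheaves and discrete series representation.
\newblock {\em J. Geom. Phys.}, 5(1):63--120, 1988.

\bibitem[SGA5]{SGA5}
A.~Grothendieck et al.
\newblock {\em Cohomologie $\ell$-adique et fonctions $L$}.
\newblock Lecture Notes in Mathematics 589. Springer, 1977.

\bibitem[Spr84]{Springer}
T.~A. Springer.
\newblock A purity result for fixed point varieties in flag manifolds.
\newblock {\em J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 31:271--282, 1984.

\bibitem[Ver83]{Verdier}
J.-L. Verdier.
\newblock Sp\'ecialisation de faisceaux et monodromie mod\'er\'ee.
\newblock {\em Ast\'erisque}, 101--102:332--364, 1983.

\bibitem[Wan14]{Wang}
J.~Wang.
\newblock A new Fourier transform.
\newblock arXiv:1402.5555, 2014.

\end{thebibliography}

\end{document}
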